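\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\Pair}{PP}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alt}{\mathbf{a}}
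\newcommand{\eps}{\epsilon}

\title{A Lattice Proof for Scaling Limits of Crossing Probabilities\\ in Metric Graph GFF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Wu proved that the crossing probabilities of metric graph Gaussian free field (GFF) in a polygon with alternating boundary data $\pm2\lambda$ converge to ratios of fused SLE$_4$ pure partition functions. We give a short proof that uses neither SLE nor the continuum GFF. Its ingredients are the Markov property on the metric graph, the convergence of effective conductances, and the Laplace expansion of one determinant.
\end{abstract}

\tableofcontents

\section{Introduction}

We revisit the crossing problem for sign clusters of Gaussian free field (GFF) on the metric graph of $\delta\Z^2$. Give every edge unit conductance and set $\lambda=\sqrt{\pi/8}$.\footnote{This is the height gap constant for unit conductances. It becomes $\pi/2$ if the Dirichlet form is divided by $2\pi$.} Take a rectangle with corners $y_1,\ldots,y_4$ in counterclockwise order. Let $\Phi^\delta$ be the metric graph GFF with boundary data $2\lambda$ on the sides $(y_1y_2)$ and $(y_3y_4)$, and $-2\lambda$ on the other two. Liu and Wu~\cite{LW21} proved that
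\begin{equation}\label{eqn::rectangle}
\lim_{\delta\to0}\PP\Big[(y_1y_2)\overset{\Phi^\delta\ge0}{\longleftrightarrow}(y_3y_4)\Big]=q^4,\qquad q=\frac{(\psi(y_2)-\psi(y_1))(\psi(y_4)-\psi(y_3))}{(\psi(y_3)-\psi(y_1))(\psi(y_4)-\psi(y_2))},
\end{equation}
where $\psi$ maps the rectangle conformally onto the upper half-plane $\HH$. This is a special case of their theorem on polygons with $2N$ sides, Theorem~\ref{thm::main} below.

The earlier proofs of that theorem pass through the continuum. Liu and Wu start from the convergence of first passage sets, due to Aru, Lupu and Sep\'ulveda~\cite{ALS20}, and identify the limiting frontiers with level lines of the continuum GFF. They compute the connection probabilities of level lines with an SLE martingale, extending work of Peltola and Wu~\cite{PW19}, and then fuse the end points by a long calculation. Karrila~\cite{Kar22} found a shorter derivation of the level line probabilities from the theory of multiple SLE. Recently Karrila, Peltola and Schoug~\cite{KPS26} treated boundary data whose jumps are arbitrary multiples of $2\lambda$, using the fused Specht polynomials of~\cite{LPR24}. Their argument also rests on level lines and on~\cite{ALS20}. Our aim is to prove Theorem~\ref{thm::main} directly on the lattice, with no limit theorem for random sets and no continuum probability.

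\medbreak
We need some notation for the statement. A \emph{polygon} is a bounded simply connected domain with finitely many distinct prime ends, listed counterclockwise. Let $\Pair_n$ be the set of planar pair partitions of $\{1,\ldots,2n\}$; the pairs are called links. Let $\LZ_\beta$, $\beta\in\Pair_n$, be the pure partition functions of SLE$_4$, which are the explicit algebraic functions given by~\eqref{eqn::defZ}. For $\varsigma=(2,\ldots,2)$ of length $2N$, let $\LP_\varsigma$ be the set of planar link patterns on $2N$ points with two links at each point and no link from a point to itself. Splitting the $j$th point into $2j-1$ and $2j$ defines a bijection $\tau$ from $\LP_\varsigma$ onto the set of $\beta\in\Pair_{2N}$ having no link $\{2j-1,2j\}$. Let $\omega=(0,1,2,1,0,1,2,1,\ldots,0)$ be the periodic Dyck path with $4N$ steps. Set $\LM_{\omega,\beta}=1$ if each link of $\beta$ joins an up-step of $\omega$ with a down-step, and $\LM_{\omega,\beta}=0$ otherwise.

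Consider uniformly bounded polygons $(\Omega^\delta;y_1^\delta,\ldots,y_{2N}^\delta)$ converging to $(\Omega;y_1,\ldots,y_{2N})$ in the Carath\'eodory sense. That is, there are conformal maps $\varphi_\delta:\Omega^\delta\to\U$ and $\varphi:\Omega\to\U$ onto the unit disc with
\begin{equation}\label{eqn::topology}
\varphi_\delta^{-1}\to\varphi^{-1}\text{ locally uniformly},\qquad \varphi_\delta(y_j^\delta)\to\varphi(y_j)\text{ for all }j.
\end{equation}
Take the metric graph GFF in $\Omega^\delta$ with boundary data $2\lambda$ on $(y_j^\delta y_{j+1}^\delta)$ for odd $j$, and $-2\lambda$ for even $j$. Its positive and negative first passage sets group the $2N$ arcs into blocks of connected arcs. Their frontiers link the terminal point of each arc to the initial point of the next arc in its block. Call the resulting link pattern $\LA^\delta\in\LP_\varsigma$.

\begin{theorem}[{\cite[Theorem~1.1]{LW21}}]\label{thm::main}
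Fix $N\ge1$. For $\hat\alpha\in\LP_\varsigma$ and real $y_1<\cdots<y_{2N}$, the limit
\begin{equation}\label{eqn::fusion}
\LZ_{\hat\alpha}(y_1,\ldots,y_{2N}):=\lim_{x_{2j-1},x_{2j}\to y_j\ \forall j}\frac{\LZ_{\tau(\hat\alpha)}(x_1,\ldots,x_{4N})}{\prod_{j}(x_{2j}-x_{2j-1})^{1/2}}
\end{equation}
exists, and
\begin{equation}\label{eqn::total}
\LZ^{(N)}_{\mathrm{mGFF}}:=\sum_{\hat\alpha\in\LP_\varsigma}\LM_{\omega,\tau(\hat\alpha)}\LZ_{\hat\alpha}=\prod_{i<j}(y_j-y_i)^{2(-1)^{j-i}}.
\end{equation}
For polygons satisfying~\eqref{eqn::topology} and every $\hat\alpha\in\LP_\varsigma$,
\[
\lim_{\delta\to0}\PP[\LA^\delta=\hat\alpha]=\LM_{\omega,\tau(\hat\alpha)}\frac{\LZ_{\hat\alpha}}{\LZ^{(N)}_{\mathrm{mGFF}}}(\Omega;y_1,\ldots,y_{2N}).
\]
The ratio is evaluated at the images of the $y_j$ under any conformal map onto $\HH$ that puts them in increasing order.
\end{theorem}

\begin{remark}
The hypothesis in~\cite{LW21} is Hausdorff convergence of the complements of the domains, together with $y_j^\delta\to y_j$. The former implies the first condition in~\eqref{eqn::topology}. The latter has to be read as the second condition, because convergence in the plane is not enough. Indeed, attach to a rectangle a thin corridor which opens at a point $y'\in(y_4y_1)$ and runs along the outside of that side to $y_1$, and put $y_1^\delta$ at its dead end. As the corridor narrows, the limit is~\eqref{eqn::rectangle} with $y'$ in place of $y_1$.
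\end{remark}

The core of the proof concerns boundary data alternating between $0$ and $2\lambda$. We explore the cluster $K$ attached to some of the arcs. By induction, suitable connection probabilities in the remaining domain are close to ratios of weights $e^{-\LE/2}$, where $\LE$ is the Dirichlet energy of some boundary data. Up to a constant, such a ratio is exactly the Radon--Nikodym derivative of the law of $K$ under a change of boundary data. Its expectation is therefore again a ratio of weights, and the induction closes. A sign flip and a monotone coupling then give Theorem~\ref{thm::main}. The value of $\lambda$ enters once: it makes the weights asymptotically proportional to products of two Vandermonde determinants, which obey the same linear relations as the probabilities.

Several ingredients come from earlier work. Lemma~\ref{lem::change} is in the spirit of the exact formulas of Lupu and Werner~\cite{LuW18}, and~\eqref{eqn::laplace} is a version of their Laplace transform for first passage sets; see also~\cite{DPR22}. The linear system~\eqref{eqn::defZ} goes back to Kenyon and Wilson~\cite{KW11} and to~\cite{PW19}, where one also inducts by removing a curve. The relation between conformal blocks and Dirichlet energy appears in~\cite{Dub09,KPS26}. Treating fusion by polynomial divisibility is the point of view of~\cite{LPR24}, and Proposition~\ref{prop::algebra} is an instance of the expansion of products of minors over planar pairings, as in~\cite{Lam15}. What we add is the lattice induction and the monotone comparison that replaces the fusion of curves.

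\medbreak
\noindent\textbf{Outline.} Section~\ref{sec::pre} contains the combinatorics and the standard facts that we quote. Section~\ref{sec::partition} treats the partition functions. Section~\ref{sec::connection} computes the connection probabilities for data $0$ and $2\lambda$, and Section~\ref{sec::final} deduces Theorem~\ref{thm::main}. Throughout, $m=2\lambda=\sqrt{\pi/2}$.

\section{Preliminaries}\label{sec::pre}

\subsection{Planar pair partitions and height functions}

Let $(D;x_1,\ldots,x_{2n})$ be a polygon, with arcs $I_k=[x_kx_{k+1})$ indexed by $k\in\Z/2n\Z$. Given a non-crossing partition of the even arcs, link the terminal point of each even arc to the initial point of the next arc in its block. This is the usual bijection with $\Pair_n$, and we identify the two sets.

A \emph{height function} is a map $H:\Z/2n\Z\to\Z$ whose jumps $\eps_k=H(k)-H(k-1)$ are all $\pm1$. We regard $H(k)$ as a value on $I_k$, so that $\eps_k$ is the jump at $x_k$. Examples are the Dyck paths $\DP_n=\{H:H\ge H(0)=0\}$ and the indicator function $\alt$ of the even arcs. We write $\beta\sim H$ if every link of $\beta$ joins two opposite jumps, and set $\LM_{H,\beta}=\one\{\beta\sim H\}$. This relation is unchanged by $H\mapsto\pm H+\text{const}$. Every link joins an even and an odd index, so $\beta\sim\alt$ for all $\beta$.

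The matrix $(\LM_{\gamma,\beta})$ with $\gamma\in\DP_n$ and $\beta\in\Pair_n$ is invertible. To see this, let $\gamma_\beta(k)$ count the links $\{i,j\}\in\beta$ with $i\le k<j$. Then $\beta\mapsto\gamma_\beta$ is a bijection onto $\DP_n$, we have $\beta\sim\gamma_\beta$, and $\beta\sim\gamma$ implies $\gamma\le\gamma_\beta$. So the matrix is unitriangular.

An \emph{interval} $J$ is a union of $2r-1$ cyclically consecutive arcs, the first and last of them even, where $1\le r<n$. Its closure contains $2r$ marked points. If $\beta$ links these among themselves, we say that $\beta$ \emph{preserves} $J$ and write $\beta_J\in\Pair_r$ for the restriction. Equivalently, no block contains both an arc in $J$ and an arc outside $J$. For $\gamma\in\DP_r$, let $H_{J,\gamma}$ be the height function that equals $-\gamma(1),\ldots,-\gamma(2r-1)$ on the successive arcs of $J$, and equals $\alt$ elsewhere.

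\begin{lemma}\label{lem::comb}
\textup{(i)} We have $\beta\sim H_{J,\gamma}$ if and only if $\beta$ preserves $J$ and $\beta_J\sim\gamma$.

\textup{(ii)} A signed measure on $\Pair_n$ is determined by its total mass and the masses of the sets $\{\beta:\beta\sim H_{J,\gamma}\}$.
\end{lemma}
\begin{proof}
(i) If $\beta\sim H$, the jumps enclosed by a link cancel in pairs, so the two ends of the link are jumps between the same two heights. The jumps of $H_{J,\gamma}$ at the marked points of $J$ are between non-positive heights, and the others are between $0$ and $1$. So $\beta\sim H_{J,\gamma}$ forces $\beta$ to preserve $J$. The jumps outside $J$ alternate and impose no further condition.

(ii) By (i) and the invertibility of $\LM$, we know the mass of $\{\beta:\beta\text{ preserves }J,\ \beta_J=\beta'\}$ for all $J$ and $\beta'$. A non-crossing partition $\sigma$ with at least two blocks has a block made of consecutive even arcs. Let $J$ be the interval spanned by the other even arcs. Then $\{\beta:\beta\text{ refines }\sigma\}$ is a disjoint union of sets of the above form, so its mass is known. If $\sigma$ has one block, this mass is the total mass. Induction along the refinement order now gives every point mass.
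\end{proof}

\subsection{Metric graph GFF and first passage sets}\label{subsec::mgff}

Intersect $D$ with the union of the edges of $\delta\Z^2$, keep the components that contain a vertex, and add an end point wherever an edge is cut by $\partial D$. This is the metric graph $\tilde D$, in which a full edge has length one. The added points form $\partial\tilde D$, and each of them defines a prime end of $D$. The discarded components have diameter at most $\delta$. By (E1) below they do not join non-adjacent arcs when $\delta$ is small, so they are irrelevant for crossings.

Write
\[
\LE(f,g)=\int_{\tilde D}f'g',\qquad \LE(f)=\LE(f,f),\qquad W(f)=e^{-\LE(f)/2}.
\]
We identify a function on $\partial\tilde D$ with its harmonic extension, which is $\LE$-orthogonal to all functions vanishing on $\partial\tilde D$. Let $h_A$ be the extension of $\one_A$. For disjoint boundary sets $A$ and $B$, the \emph{conductance} $C^\delta(A,B)=-\LE(h_A,h_B)\ge0$ is the current that the potential $h_A$ sends into $B$. It is additive in each argument. If $v$ equals $v_k$ on $I_k$, then
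\begin{equation}\label{eqn::energy}
\LE(v)=\sum_{k<l}C^\delta(I_k,I_l)(v_k-v_l)^2.
\end{equation}

The zero-boundary metric graph GFF $\Gamma$ is the discrete GFF interpolated by Brownian bridges~\cite{Lup16}. Its Cameron--Martin space consists of the functions of finite energy that vanish on $\partial\tilde D$, with inner product $\LE$. We write $\PP_v$ for the law of $\Phi=\Gamma+v$.

The positive first passage set consists of the points joined to the boundary by a path on which $\Phi\ge0$, and the negative one is defined symmetrically. Almost surely, $\Phi$ has no zero at an interior vertex and no local extremum equal to zero. So these sets connect the same arcs as the paths on which $\Phi\ne0$. When $v$ is non-zero exactly on the even arcs, such paths generate a partition of the even arcs. It is non-crossing by planarity, and we denote it by $\LB\in\Pair_n$. In Theorem~\ref{thm::main}, the same rule, with $(y_j^\delta y_{j+1}^\delta)$ in the role of $I_{2j}$, gives $\tau(\LA^\delta)$.

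If $v>0$ on $A\subset\partial\tilde D$, the \emph{cluster} $K$ of $A$ is the closure of the union of the components of $\{\Phi>0\}$ that meet $A$. Almost surely it contains no boundary point where $v\le0$, since a Brownian bridge changes sign infinitely often near an end point with value zero. We use the strong Markov property (\cite{Lup16}, or \cite[Proposition~2.1]{ALS20}): given $(K,\Phi|_K)$, the field on $\tilde D\setminus K$ is a GFF with data $0$ on the frontier of $K$ and data $v$ on $\partial\tilde D\setminus K$.

\subsection{Classical estimates}

Fix $c>0$. A polygon is \emph{$c$-regular} if $B(z_0,c)\subset D\subset B(0,1/c)$ for some $z_0$ from which every arc has harmonic measure at least $c$. We then let $\varphi:D\to\U$ be conformal with $\varphi(z_0)=0$, and put $d(z)=\dist(z,\partial D)$. Below, $M$ and $\theta\in(0,1)$ are constants depending only on $c$. The symbol $o(1)$ denotes a term that tends to zero as $\delta\to0$, uniformly over $c$-regular polygons.

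\begin{itemize}
\item[(E1)] Every connected $X\subset D$ satisfies $\diam\varphi(X)\le M(\diam X)^{1/2}$. This is the usual consequence of the estimates of Beurling and Koebe~\cite{GM05}.
\item[(E2)] (Wolff's lemma, \cite[Proposition~2.2]{Pom92}.) For $\zeta\in\partial\U$ and $\eta\in(0,1)$, there is $s\in(\eta,\sqrt\eta)$ such that the crosscut $\varphi^{-1}(\U\cap\partial B(\zeta,s))$ has length at most $r(\eta):=M/\sqrt{\log(1/\eta)}$.
\item[(E3)] (Weak Beurling estimate, \cite[Proposition~2.11]{CS11}.) Brownian motion on $\tilde D$ started at $z$ leaves $B(z,R)$ before hitting $\partial\tilde D$ with probability at most $M((d(z)+\delta)/R)^\theta$. Cut edges do not affect the proof: in each dyadic annulus the walk makes a circuit with probability bounded below, and $\C\setminus D$ is connected and unbounded.
\item[(E4)] (\cite[Corollary~2.8 and Proposition~3.1]{CS11}.) If $f$ is discrete harmonic in $B(z,t)$ and $t\ge10\delta$, its increments along edges meeting $B(z,t/2)$ are at most $M\delta t^{-1}\sup_{B(z,t)}|f|$. Bounded sequences of discrete harmonic functions have subsequences that converge to harmonic functions, locally uniformly and together with their gradients.
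\end{itemize}

Let $B$ be a boundary arc and $\eps>0$. Since $h_B$ is the probability of exiting through $B$, (E1) and (E3) give
\begin{equation}\label{eqn::decay}
h_B(z)\le M_\eps(d(z)+\delta)^\theta\qquad\text{if }\dist(\varphi(z),\varphi(B))\ge\eps.
\end{equation}
Stopping the Brownian motion on the crosscut of (E2), we obtain for $\zeta\in\partial\U$ and $\eta\le\eps^2$ that
\begin{equation}\label{eqn::decay2}
h_B\le M_\eps(r(\eta)+\delta)^\theta\ \text{ on }\varphi^{-1}(B(\zeta,\eta))\qquad\text{if }\dist(\zeta,\varphi(B))\ge2\eps.
\end{equation}

\section{Partition functions}\label{sec::partition}

\subsection{Conformal block functions and fusion}

For a height function $H$ with jumps $\eps_k$ and for $x_1<\cdots<x_{2n}$, the conformal block function is
\[
\LU_H=\prod_{i<j}(x_j-x_i)^{\eps_i\eps_j/2}.
\]
By~\cite[Theorem~1.5]{PW19}, the pure partition functions of SLE$_4$ are the unique solution of the linear system
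\begin{equation}\label{eqn::defZ}
\LU_\gamma=\sum_{\beta\in\Pair_n}\LM_{\gamma,\beta}\LZ_\beta,\qquad\gamma\in\DP_n.
\end{equation}
We use nothing else about them, so~\eqref{eqn::defZ} may be taken as their definition. Write $\Delta_S=\prod_{i<j,\ i,j\in S}(x_j-x_i)$ and $\Delta=\Delta_{\{1,\ldots,2n\}}$.

\begin{proposition}\label{prop::algebra}
\textup{(i)} For every height function $H$, we have $\LU_H=\sum_{\beta\sim H}\LZ_\beta$.

\textup{(ii)} The function $\Delta^{1/2}\LZ_\beta$ is a polynomial. It is divisible by $x_{j+1}-x_j$ whenever $\{j,j+1\}\notin\beta$.
\end{proposition}
\begin{proof}
Take vectors $(s_i,t_i)\in\C^2$ for $1\le i\le2n$, and put
\[
[\beta]=\prod_{\{a,b\}\in\beta,\ a\text{ even}}(s_at_b-s_bt_a).
\]
By a classical theorem~\cite{RTW32,KR84}, the products $[\beta]$ with $\beta\in\Pair_n$ form a basis of the multilinear $\mathrm{SL}_2$-invariant functions of $2n$ vectors. The determinant
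\[
F=(-1)^{n(n+1)/2}\det\big(s_i,\,s_ix_i,\ldots,s_ix_i^{n-1},\,t_i,\,t_ix_i,\ldots,t_ix_i^{n-1}\big)_{1\le i\le2n}
\]
is such a function, because $\mathrm{SL}_2$ acts on the matrix by column operations of determinant one. Hence $F=\sum_\beta P_\beta[\beta]$, where the $P_\beta$ are polynomials in $x$.

Let $S$ be the set of up-steps of $H$, and let $k$ be the number of odd elements of $S$. Consider the monomial $\prod_{i\in S}s_i\prod_{i\notin S}t_i$. By Laplace expansion, its coefficient in $F$ is $(-1)^k\Delta_S\Delta_{S^c}$. Its coefficient in $[\beta]$ is $(-1)^k\one\{\beta\sim H\}$. Thus
\[
\Delta^{1/2}\LU_H=\Delta_S\Delta_{S^c}=\sum_{\beta\sim H}P_\beta.
\]
Comparison with~\eqref{eqn::defZ} gives $P_\beta=\Delta^{1/2}\LZ_\beta$, and (i) follows.

When $x_j=x_{j+1}$, the function $F$ is alternating in the $j$th and $(j+1)$th vectors. So $F=(s_jt_{j+1}-s_{j+1}t_j)F'$, where $F'$ is a multilinear invariant of the other vectors. Expanding $F'$ in the planar basis writes $F$ as a combination of those $[\beta]$ with $\{j,j+1\}\in\beta$. All other $P_\beta$ therefore vanish when $x_j=x_{j+1}$.
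\end{proof}

\begin{corollary}\label{cor::fusion}
The limit~\eqref{eqn::fusion} exists and~\eqref{eqn::total} holds. Moreover, $\LZ_{\tau(\hat\alpha)}/\LU_\omega\to\LZ_{\hat\alpha}/\LZ^{(N)}_{\mathrm{mGFF}}$ as $x_{2j-1},x_{2j}\to y_j$ for all $j$.
\end{corollary}
\begin{proof}
Put $Q=\prod_j(x_{2j}-x_{2j-1})$ and $\beta=\tau(\hat\alpha)$. Then $Q^{-1/2}\LZ_\beta=(P_\beta/Q)(\Delta/Q)^{-1/2}$. The first factor is a polynomial and the second has a finite limit. The jumps of $\omega$ satisfy $\eps_{2j-1}=\eps_{2j}=(-1)^{j-1}$. So every $\beta\sim\omega$ lies in the image of $\tau$, and $Q^{-1/2}\LU_\omega$ tends to the product in~\eqref{eqn::total}. It remains to pass to the limit in $\LU_\omega=\sum_{\beta\sim\omega}\LZ_\beta$.
\end{proof}

\subsection{Conformal block functions from Dirichlet energy}

For non-adjacent arcs $A$ and $B$ of a polygon, map $D$ conformally onto $\HH$ and set
\[
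C(A,B)=\frac1\pi\int_A\int_B\frac{dx\,dy}{(x-y)^2}.
\]
This conformal invariant is the flux through $B$ of the harmonic measure of $A$. For $c$-regular polygons it is bounded in terms of $c$. The following lemma is close to known results on random walk excursions~\cite{Koz06}. Since our domains have cut edges, we include a proof in Section~\ref{subsec::technical}.

\begin{lemma}\label{lem::conductance}
For non-adjacent arcs $A$ and $B$ of a $c$-regular polygon, $C^\delta(A,B)=C(A,B)+o(1)$.
\end{lemma}

\begin{proposition}\label{prop::weights}
The ratios $\LU_H/\LU_\alt$ and $\LZ_\beta/\LU_\alt$ are conformal invariants. For $c$-regular polygons, $\LU_H/\LU_\alt$ is bounded above and below by positive constants depending on $c$, and
\[
R_H^\delta(D):=\frac{W(mH)}{W(m\alt)}=\frac{\LU_H}{\LU_\alt}+o(1).
\]
\end{proposition}
\begin{proof}
Map $D$ onto $\HH$. Put $L_{i,j}=\log|x_i-x_j|$ for $i\ne j$ and $L_{i,i}=0$, and define for all $k,l$
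\[
c_{kl}=\tfrac1\pi\big(L_{k,l}+L_{k+1,l+1}-L_{k+1,l}-L_{k,l+1}\big).
\]
For non-adjacent arcs, integration gives $c_{kl}=C(I_k,I_l)$. The rows of $(c_{kl})$ sum to zero. Summing by parts and using $m^2=\pi/2$, we get
\[
-\frac{m^2}2\sum_{k<l}c_{kl}\big(H(k)-H(l)\big)^2=\frac{m^2}{2}\sum_{k,l}c_{kl}H(k)H(l)=\frac{m^2}{\pi}\sum_{i<j}\eps_i\eps_jL_{i,j}=\log\LU_H.
\]
The terms on the left that come from adjacent arcs do not depend on $H$, so they cancel in $\LU_H/\LU_\alt$. Thus $\log(\LU_H/\LU_\alt)$ is a linear combination of the $C(I_k,I_l)$ over non-adjacent arcs. By~\eqref{eqn::energy}, $\log R_H^\delta$ is the same combination of the $C^\delta(I_k,I_l)$. The claims follow from Lemma~\ref{lem::conductance} and~\eqref{eqn::defZ}.
\end{proof}

\section{Connection probabilities for boundary data $0$ and $2\lambda$}\label{sec::connection}

This section proves the following lattice counterpart of~\cite[Theorem~1.4]{PW19}.

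\begin{theorem}\label{thm::connection}
For $c$-regular polygons with $2n$ marked points and every $\beta\in\Pair_n$,
\[
\PP_{m\alt}[\LB=\beta]=\frac{\LZ_\beta}{\LU_\alt}+o(1).
\]
\end{theorem}

\subsection{Change of boundary data}

Let $A\subset\partial\tilde D$ and $v=m\one_A$. Let $K$ be the cluster of $A$, and let $E$ be the event $\{K\cap\partial\tilde D=A\}$. Let $w$ be boundary data vanishing on $A$. On $E$, denote by $w^K$ the function that vanishes on $K$, equals $w$ on $\partial\tilde D$, and is harmonic elsewhere. Note that $\PP_{v+w}[E]=1$ if $w\le0$.

\begin{lemma}\label{lem::change}
For every non-negative measurable function $F$ of $(K,\Phi|_K)$,
\begin{equation}\label{eqn::change}
\E_{v+w}[F\one_E]=\E_v\Big[F\,e^{\LE(v,w)-\frac12\LE(w-w^K)}\Big]=\frac{W(v)}{W(v+w)}\,\E_v\big[F\,W(w^K)\big].
\end{equation}
\end{lemma}
\begin{proof}
For small $s>0$, consider the terminal segments of length $s$ at the points of $\partial\tilde D\setminus A$, and let $E_s$ be the event that $K$ avoids them. Let $g$ be the continuous function that agrees with $w$ off these segments, is linear on them, and vanishes on $\partial\tilde D$. The variable $F\one_{E_s}$ depends only on the field off the segments. So we may shift the field by $g$ instead of $w$, and the Cameron--Martin formula gives
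\[
\E_{v+w}[F\one_{E_s}]=\E_v\Big[F\one_{E_s}\,e^{\LE(\Gamma,g)-\frac12\LE(g)}\Big].
\]
Here $\LE(\Gamma,g)=\LE(\Gamma,g-w)$ is a linear combination of the increments of $\Gamma$ along the segments.

Under $\PP_v$, condition on $(K,\Phi|_K)$ and suppose that $E_s$ holds. Then $\Gamma+v$ is a zero-boundary GFF off $K$, so $\LE(\Gamma,g)$ is Gaussian. Its mean is $\LE(-v,g-w)=\LE(v,w)$. Its variance is the energy of the orthogonal projection of $g$ onto the functions vanishing on $K\cup\partial\tilde D$. The complementary projection agrees with $g$ on that set and is harmonic elsewhere, so it is $w-w^K$. The variance is therefore $\LE(g)-\LE(w-w^K)$. Taking the Gaussian expectation and letting $s\downarrow0$ gives the first equality. The second holds because $w$ is orthogonal to $w-w^K$, so that $\LE(w-w^K)=\LE(w^K)-\LE(w)$.
\end{proof}

\subsection{Connection probabilities}

Let $J$ be an interval of a $c$-regular polygon, and let $A$ be the union of the even arcs outside $J$. Define
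\[
G_\eta=\{\dist(\varphi(K),\varphi(J))>\eta\}.
\]
The next lemma, also proved in Section~\ref{subsec::technical}, says that $K$ is unlikely to come close to $J$ without touching it.

\begin{lemma}\label{lem::away}
We have $\lim_{\eta\to0}\limsup_{\delta\to0}\sup\PP_{v+w}[E\setminus G_\eta]=0$. The supremum is over $c$-regular polygons and boundary data $w$ supported on $J$ with $|w|\le nm$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm::connection}]
We induct on $n$, for all $c$ at once. The case $n=1$ is trivial. By Proposition~\ref{prop::algebra}(i), the signed measure $\beta\mapsto\LZ_\beta/\LU_\alt$ has total mass one and gives mass $\LU_H/\LU_\alt$ to $\{\beta\sim H\}$. In view of Proposition~\ref{prop::weights}, the theorem implies that, for every height function $H$,
\begin{equation}\label{eqn::induction}
\PP_{m\alt}[\LB\sim H]=R_H^\delta(D)+o(1).
\end{equation}
Conversely, by Lemma~\ref{lem::comb}(ii), it suffices to prove~\eqref{eqn::induction} for $H=H_{J,\gamma}$. Fix such an $H$, and write
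\[
m\alt=v+w_0,\qquad mH=v+w_1,
\]
where $v=m\one_A$ and $w_0,w_1$ are supported on $J$. Since $w_1\le0$, we have $\PP_{mH}[E]=1$. Under both $\PP_{m\alt}$ and $\PP_{mH}$, we have $G_\eta\subset E$ almost surely. Under $\PP_{m\alt}$, Lemma~\ref{lem::comb}(i) gives $\{\LB\sim H\}=E\cap\{\LB_J\sim\gamma\}$.

Fix a small $\eta$ and suppose that $G_\eta$ holds. Let $O$ be the $\eta$-neighborhood of $\varphi(J)$ in $\U$, and let $D'$ be the component of $D\setminus K$ containing $\varphi^{-1}(O)$. It is simply connected. With the $2r$ marked points of $J$ it is a polygon, whose arcs are those of $J$ and one new odd arc. This polygon is $c'$-regular for some $c'=c'(c,\eta)$. Indeed, take the base point $\varphi^{-1}((1-\eta/2)\zeta)$ with $\zeta\in\varphi(J)$. Koebe's theorem bounds the inradius from below. Comparison with $O$ bounds the harmonic measures of the old arcs from below, and comparison with $D$ does so for the new arc.

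By the Markov property, the field in $D'$ has data $m$ on the even arcs and $0$ on the odd arcs, including the new one. Its partition is $\LB_J$. For small $\delta$, the parts of $\tilde D\setminus K$ that do not belong to $\tilde D'$ do not reach $J$, by (E1), so $w_0^K$ and $w_1^K$ vanish there. As $r<n$, the induction hypothesis in the form~\eqref{eqn::induction} gives, uniformly on $G_\eta$,
\[
\PP_{m\alt}[\LB_J\sim\gamma\mid K]=R^\delta_{-\gamma}(D')+o(1)=\frac{W(w_1^K)}{W(w_0^K)}+o(1).
\]
Now apply Lemma~\ref{lem::change}, first with $w_0$ and then with $w_1$:
\[
\E_{m\alt}\bigg[\one_{G_\eta}\frac{W(w_1^K)}{W(w_0^K)}\bigg]=\frac{W(v)}{W(m\alt)}\,\E_v\big[\one_{G_\eta}W(w_1^K)\big]=R_H^\delta(D)\,\PP_{mH}[G_\eta].
\]
Consequently,
\[
\big|\PP_{m\alt}[\LB\sim H]-R_H^\delta(D)\big|\le\PP_{m\alt}[E\setminus G_\eta]+R_H^\delta(D)\,\PP_{mH}[E\setminus G_\eta]+o(1).
\]
Let $\delta\to0$ and then $\eta\to0$. Since $R_H^\delta(D)$ stays bounded, Lemma~\ref{lem::away} gives~\eqref{eqn::induction}.
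\end{proof}

\subsection{Technical lemmas}\label{subsec::technical}

\begin{proof}[Proof of Lemma~\ref{lem::conductance}]
By compactness, it suffices to treat a sequence of polygons $D^\delta$ converging to a polygon $D$ as in~\eqref{eqn::topology}. We use (E4), and~\eqref{eqn::decay2} for $A$ and for its complement. They show that $h_A$ converges to the harmonic measure $h$ of $A$ in $D$, locally uniformly and with its gradient.

Let $B'$ be an arc of $D$ whose closure is disjoint from that of $A$, and let $\zeta_1,\zeta_2$ be the end points of $\varphi(B')$. For small $\eta$, join the points $z_i=\varphi^{-1}((1-\eta)\zeta_i)$ by a polygonal path in $D$. Extend this path by straight segments $S_i$ from $z_i$ to a nearest point of $\partial D^\delta$, perturbed if necessary to cross edges transversally. In what follows, we let $\delta\to0$ and then $\eta\to0$. In this limit the length $\ell_i$ of $S_i$ tends to zero. By (E1), the curve cuts off a boundary arc $B'_{\delta,\eta}$ whose image under $\varphi_\delta$ tends to $\varphi(B')$. By Kirchhoff's law, the net current of $h_A$ across the curve is $C^\delta(A,B'_{\delta,\eta})$.

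The current across the polygonal path tends to the flux of $h$ across it, and then to $C(A,B')$. Now consider an edge that crosses $S_i$ at distance $t$ from its boundary end, where $d=t$. By~\eqref{eqn::decay} and (E4), this edge carries a current of at most $M'\delta(t+\delta)^{\theta-1}$, with $M'$ independent of $\delta$ and $\eta$. The bound also holds for a cut edge. Indeed, all cut edges at its vertex carry current outwards, and their total is supplied by the full edges at that vertex. Summing along $S_i$ gives $O((\ell_i+\delta)^\theta)$, which tends to zero.

Thus $C^\delta(A,B'_{\delta,\eta})\to C(A,B')$. Apply this with $B'$ slightly smaller and slightly larger than $B$. The monotonicity of $C^\delta(A,\cdot)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::away}]
Obtain $J^+$ by extending $\varphi(J)$ by an angle $\pi c$ at both ends. Then $J^+$ and an arc containing $A$ are opposite sides of a $(c/2)$-regular quadrilateral. By Lemma~\ref{lem::conductance}, $C^\delta(A,J^+)\le M$ for small $\delta$. In particular $\LE(v,w)$ is bounded, so by~\eqref{eqn::change} it suffices to treat $w=0$.

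Put $f=h_{J^+}$ and $X=\LE(f-f^K)$. Lemma~\ref{lem::change}, with $F=1$ and $w=-tf$ for $t>0$, gives
\begin{equation}\label{eqn::laplace}
\E_v\big[e^{-t^2X/2}\big]=e^{-tmC^\delta(A,J^+)}\ge1-tmM.
\end{equation}
Hence $\PP_v[X\ge t^{-2}]\le3tmM$. It remains to show that $X$ is large whenever $G_\eta$ fails.

Apply~\eqref{eqn::decay2} to the complement of $J^+$. It gives $\rho=\rho(c)\in(0,c)$ such that, for small $\delta$, we have $f\ge1/2$ on $\varphi^{-1}(B(\zeta,\rho))$ for all $\zeta$ in the closure of $\varphi(J)$. By (E1), there is $R=R(c)$ such that connected sets of diameter at most $4R$ have images of diameter less than $\rho/2$.

Suppose that $\varphi(K)$ comes within distance $\eta\le\rho^2/4$ of such a point $\zeta$. A path in $K$ from there to $A$ meets the crosscut of (E2) at a point $z$ with $d(z)\le r(\eta)$. Followed from $z$, the path leaves the square of half-side $R$ centered at $z$, and $f\ge1/2$ on it until it does so.

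Consider the lattice squares of half-side $j\delta$ centered at a vertex nearest to $z$, where $r(\eta)+\delta\le j\delta\le R-\delta$. The boundary of each square meets both this piece of path and $\C\setminus D$. It therefore contains a path in $\tilde D$, of length at most $8j$, along which $f-f^K$ goes from at least $1/2$ to $0$. By the Cauchy--Schwarz inequality, that path contributes at least $1/(32j)$ to $X$. The boundaries of the squares are disjoint, so $X\ge\sum_j1/(32j)$. As $\delta\to0$, this sum tends to $\frac1{32}\log(R/r(\eta))$, which tends to infinity as $\eta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm::main}}\label{sec::final}

We first allow both signs. In a polygon with $4N$ marked points, the data $m(\omega-1)$ vanishes on the odd arcs. It equals $m$ on $I_{2j}$ for odd $j$, and $-m$ for even $j$.

\begin{lemma}\label{lem::signs}
For $c$-regular polygons with $4N$ marked points and every $\beta\in\Pair_{2N}$,
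\[
\PP_{m(\omega-1)}[\LB=\beta]=\LM_{\omega,\beta}\frac{\LZ_\beta}{\LU_\omega}+o(1).
\]
\end{lemma}
\begin{proof}
Let $A$ be the union of the positive arcs. Write $m(\omega-1)=v-w$ with $v=m\one_A$, so that $m\alt=v+w$. The weight $W(w^K)$ is even in $w$. By Lemma~\ref{lem::change}, the law of $(K,\Phi|_K)$ under $\PP_{v+w}$, restricted to $E$, is therefore $R^\delta_\omega(D)$ times its law under $\PP_{v-w}$. Given $(K,\Phi|_K)$, the two fields off $K$ have the same law up to a sign, which does not affect $\LB$. Hence
\[
\PP_{m\alt}[\LB=\beta,\ E]=R_\omega^\delta(D)\,\PP_{m(\omega-1)}[\LB=\beta].
\]
A link joins the terminal point of an even arc to the initial point of the next arc in its block. The jumps of $\omega$ at these points are opposite exactly when $\omega$ agrees on the two arcs. So $E=\{\LB\sim\omega\}$. Now apply Theorem~\ref{thm::connection} and Proposition~\ref{prop::weights}.
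\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Corollary~\ref{cor::fusion} gives~\eqref{eqn::fusion} and~\eqref{eqn::total}. Let $u$ be the alternating data $\pm m$ on $\Omega^\delta$, and put $\LB^\delta=\tau(\LA^\delta)$. Every block consists of arcs of one sign, so $\LB^\delta\sim\omega$. It remains to show that, for $\beta=\tau(\hat\alpha)\sim\omega$, the probability $\PP[\LB^\delta=\beta]$ tends to $p(\beta):=\LZ_{\hat\alpha}/\LZ^{(N)}_{\mathrm{mGFF}}$.

Fix a small $\eta>0$. Define $u^+$ by replacing $u$ with $0$ on a piece at each end of every negative arc, where each piece has length $\eta$ in the coordinate $\varphi_\delta$. Define $u^-$ in the same way with the positive arcs. Both are data of the form $m(\omega-1)$ on polygons with $4N$ marked points, in which $I_{2j}\subset(y_j^\delta y_{j+1}^\delta)$. By~\eqref{eqn::topology}, these polygons are $c(\eta)$-regular for small $\delta$. Let $\LB^\pm$ be the partitions formed by $\Gamma+u^\pm$. Lemma~\ref{lem::signs} and Corollary~\ref{cor::fusion} give
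\begin{equation}\label{eqn::twolimits}
\lim_{\eta\to0}\lim_{\delta\to0}\PP[\LB^\pm=\beta]=p(\beta)\qquad\text{for all }\beta\sim\omega.
\end{equation}

Order the set $\{\beta\sim\omega\}$ as follows: $\beta\preceq\beta'$ if $\beta$ refines $\beta'$ on the positive arcs and $\beta'$ refines $\beta$ on the negative arcs. Using the same $\Gamma$ for all three fields, we have $\Gamma+u^-\le\Gamma+u\le\Gamma+u^+$. Raising the field preserves positive connections, and lowering it preserves negative ones. Therefore $\LB^-\preceq\LB^\delta\preceq\LB^+$, and
\[
\PP[\LB^-\succeq\beta]\le\PP[\LB^\delta\succeq\beta]\le\PP[\LB^+\succeq\beta].
\]
By~\eqref{eqn::twolimits}, the middle term tends to $\sum_{\beta'\succeq\beta}p(\beta')$. Downward induction in this finite partial order gives $\PP[\LB^\delta=\beta]\to p(\beta)$.
\end{proof}

\begin{corollary}
Formula~\eqref{eqn::rectangle} holds.
\end{corollary}
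\begin{proof}
The positive crossing corresponds to $\beta=\{\{1,8\},\{2,7\},\{3,6\},\{4,5\}\}$. This is the only element of $\Pair_4$ with $\beta\sim\gamma$ for $\gamma=(0,1,2,3,4,3,2,1,0)$, so $\LZ_\beta=\LU_\gamma$. Write $y_{ji}=\psi(y_j)-\psi(y_i)$. The fused limit of $\LU_\gamma$ is $(y_{21}y_{43})^2/(y_{31}y_{32}y_{41}y_{42})^2$. Dividing by~\eqref{eqn::total} gives $(y_{21}y_{43})^4/(y_{31}y_{42})^4=q^4$.
\end{proof}

{\small
\begin{thebibliography}{RTW32}

\bibitem[ALS20]{ALS20} J.~Aru, T.~Lupu, and A.~Sep\'ulveda. The first passage sets of the 2D Gaussian free field: convergence and isomorphisms. \emph{Comm. Math. Phys.} 375, 2020. arXiv:1805.09204.

\bibitem[CS11]{CS11} D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs. \emph{Adv. Math.} 228, 2011.

\bibitem[DPR22]{DPR22} A.~Drewitz, A.~Pr\'evost, and P.-F.~Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. \emph{Probab. Theory Related Fields} 183, 2022. arXiv:2101.05800.

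\bibitem[Dub09]{Dub09} J.~Dub\'edat. SLE and the free field: partition functions and couplings. \emph{J. Amer. Math. Soc.} 22, 2009.

\bibitem[GM05]{GM05} J.~B.~Garnett and D.~E.~Marshall. \emph{Harmonic Measure}. Cambridge University Press, 2005.

\bibitem[Kar22]{Kar22} A.~Karrila. A new computation of pairing probabilities in several multiple-curve models. arXiv:2208.06008.

\bibitem[KPS26]{KPS26} A.~Karrila, E.~Peltola, and L.~Schoug. Level lines of the Gaussian free field and $c=1$ degenerate conformal blocks. arXiv:2606.22228.

\bibitem[KW11]{KW11} R.~W.~Kenyon and D.~B.~Wilson. Boundary partitions in trees and dimers. \emph{Trans. Amer. Math. Soc.} 363, 2011. arXiv:math/0608422.

\bibitem[Koz06]{Koz06} M.~J.~Kozdron. On the scaling limit of simple random walk excursion measure in the plane. \emph{ALEA} 2, 2006. arXiv:math/0506337.

\bibitem[KR84]{KR84} J.~P.~S.~Kung and G.-C.~Rota. The invariant theory of binary forms. \emph{Bull. Amer. Math. Soc.} 10, 1984.

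\bibitem[LPR24]{LPR24} A.~Lafay, E.~Peltola, and J.~Roussillon. Fused Specht polynomials and $c=1$ degenerate conformal blocks. arXiv:2410.09798.

\bibitem[Lam15]{Lam15} T.~Lam. Dimers, webs, and positroids. \emph{J. Lond. Math. Soc.} 92, 2015. arXiv:1404.3317.

\bibitem[LW21]{LW21} M.~Liu and H.~Wu. Scaling limits of crossing probabilities in metric graph GFF. \emph{Electron. J. Probab.} 26, 2021. arXiv:2004.09104.

\bibitem[Lup16]{Lup16} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44, 2016.

\bibitem[LuW18]{LuW18} T.~Lupu and W.~Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. \emph{Probab. Theory Related Fields} 171, 2018. arXiv:1607.06424.

\bibitem[PW19]{PW19} E.~Peltola and H.~Wu. Global and local multiple SLEs for $\kappa\le4$ and connection probabilities for level lines of GFF. \emph{Comm. Math. Phys.} 366, 2019. arXiv:1703.00898.

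\bibitem[Pom92]{Pom92} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[RTW32]{RTW32} G.~Rumer, E.~Teller, and H.~Weyl. Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten. \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, 1932.

\end{thebibliography}}

\end{document}
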